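\documentclass[12pt]{amsart}
\usepackage{amssymb}
\newcommand{\be}{\beta}
\newcommand{\ga}{\gamma}
\newcommand{\de}{\delta}
\newcommand{\e}{\varepsilon}
\newcommand{\R}{\mathbb R}
\newcommand{\BE}{\mathbb E}
\newcommand{\BP}{\mathbb P}
\newcommand{\A}{\mathcal A}
\newcommand{\E}{\mathcal E}
\newcommand{\F}{\mathcal F}
\newcommand{\G}{\mathcal G}
\newcommand{\N}{\mathcal N}
\newcommand{\W}{\mathcal W}
\newcommand{\Y}{\mathcal Y}
\newcommand{\PP}{\mathcal P}
\renewcommand{\L}{\mathcal L}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{pro}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{re}[thm]{Remark}
\numberwithin{equation}{section}

\begin{document}
\title[Fluctuations for beta-expansions]{Fluctuations of the growth rate for beta-expansions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Feng and Sidorov proved that for a Pisot number $\be$ and a.e.\ $x$, the logarithm of the number of $n$-prefixes of $\be$-expansions of $x$ is $\ga n+o(n)$. We find the error term. Unless $\be$ is an integer dividing the number of digits, it is a non-degenerate Brownian motion up to $o(n^\e)$, and the exponential rate for deviations of size $\e n$ has the Gaussian order $\e^2$.

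We then show that Gaussian lower tails characterize Pisot numbers. For every other base, Salem numbers included, the rate for downward deviations is at least linear in $\e$. Consequently, the $L^q$ spectrum of the corresponding Bernoulli convolution is affine on an interval $[-q_0,0]$.
\end{abstract}

\maketitle

\section{Introduction}

Fix a real number $\be>1$ and an integer $m>\be$. Write $\A=\{0,\dots,m-1\}$ and $I=[0,\frac{m-1}{\be-1}]$. A {\em $\be$-expansion} of $x\in I$ is a sequence $w$ of digits from $\A$ such that $x=\pi(w):=\sum_{j\ge1}w_j\be^{-j}$. Let $\N_n(x)$ be the number of words of length $n$ with which a $\be$-expansion of $x$ can begin, and let $\L$ be the Lebesgue measure.

The main theorem of Feng and Sidorov \cite{FS} says that for a Pisot number $\be$ there is $\ga=\ga(\be,m)>0$ with
\begin{equation}\label{e-lln}
\log\N_n(x)=\ga n+o(n)\quad\text{for $\L$-a.e. }x\in I.
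\end{equation}
They also showed that $\ga<\log(m/\be)$ unless $\be$ is an integer dividing $m$ \cite[Theorem~1.3]{FS}. Kempton \cite{Ke} obtained a.e.\ exponential growth for all non-integer bases, and related $\N_n$ to the absolute continuity of the Bernoulli convolution. For recent progress on the latter problem at algebraic bases, see \cite{CFMZ2} and the references there.

This paper is about the deviations from (\ref{e-lln}). Our first result identifies the error term for all Pisot numbers.

\begin{thm}\label{thm-1}
Let $\be$ be a Pisot number which is not an integer dividing $m$.
\begin{itemize}
\item[(i)] There is $\sigma=\sigma(\be,m)>0$ with the following property. For each $\e>0$ one can define a uniformly distributed $x\in I$ and a standard Brownian motion $B$ on one probability space so that
\[
\log\N_n(x)=\ga n+\sigma B(n)+o(n^\e)\quad\text{almost surely}.
\]
In particular, $(\log\N_n-\ga n)/(\sigma\sqrt n)$ is asymptotically standard normal, and for $\L$-a.e.\ $x$ the upper and lower limits of $(\log\N_n(x)-\ga n)/\sqrt{2n\log\log n}$ are $\sigma$ and $-\sigma$.
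\item[(ii)] There are $c,C>0$ such that for each small $\e>0$ and all large $n$,
\[
e^{-C\e^2n}\le\L\{\log\N_n\le(\ga-\e)n\}\le\L\{|\log\N_n-\ga n|\ge\e n\}\le e^{-c\e^2n}.
\]
\end{itemize}
\end{thm}

For $\be=2$ and $m=3$ the numbers $\N_n$ are governed by the Stern sequence, for which a central limit theorem was proved by Bettin, Drappeau and Spiegelhofer \cite{BDS}.

It is natural to ask whether the Pisot hypothesis is needed. It is not needed for (\ref{e-lln}): a superadditivity argument defines $\ga>0$ for every $\be$ (Proposition~\ref{pro-ga}). Our central result shows that Theorem~\ref{thm-1}(ii), by contrast, fails for {\em every} other base.

\begin{thm}\label{thm-2}
Suppose $\be$ is not a Pisot number. Then there is $q_0=q_0(\be,m)>0$ such that
\begin{equation}\label{e-mom}
\lim_{n\to\infty}\frac1n\log\int_I\N_n(x)^{-q}\,dx=-q\ga
\end{equation}
for all $0\le q\le q_0$. Hence for every $\e>0$,
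\begin{equation}\label{e-lin}
\L\{\log\N_n\le(\ga-\e)n\}\le e^{-q_0\e n+o(n)}.
\end{equation}
\end{thm}

No separation condition is assumed here, and exact overlaps are allowed. The two theorems together give

\begin{cor}\label{cor-1}
Suppose $\be$ is not an integer dividing $m$. Then (\ref{e-mom}) holds for some $q>0$ if and only if $\be$ is not a Pisot number.
\end{cor}

A drop in the dimension of the Bernoulli convolution does not single out Pisot numbers in this way, since it also occurs at quartic Salem numbers \cite{CFMZ1}.

Let $\mu$ be the image under $\pi$ of the uniform Bernoulli measure. Its $L^q$ spectrum is
\[
\tau(q)=\liminf_{r\to0}\frac{\log\sup\sum_i\mu([x_i-r,x_i+r])^q}{\log r},
\]
the supremum being over families of disjoint intervals with centres in $I$.

\begin{cor}\label{cor-2}
If $\be$ is not a Pisot number, then
\[
\tau(q)=q\,\frac{\log m-\ga}{\log\be}-1\quad\text{for }-q_0\le q\le0,
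\]
and for $0<\e\le\ga$ the set of $x$ with $\liminf_n\frac1n\log\N_n(x)\le\ga-\e$ has Hausdorff dimension at most $1-q_0\e/\log\be$.
\end{cor}

The paper is arranged as follows. Section~2 contains estimates valid for all bases. Theorem~\ref{thm-1} is proved in Section~3. Section~4 supplies an entropy estimate, which is used in Section~5 to prove Theorem~\ref{thm-2} for non-Salem bases. Salem numbers need a different argument, also given in Section~5. The corollaries are derived in Section~6.

\section{The growth rate in an arbitrary base}

Below, $c$ and $C$ are positive constants which may change from line to line. We write $F_n=\log\N_n$. For $w\in\A^n$ put $T_wx=\be^n(x-\pi(w))$ and $S_w=T_w^{-1}$. Then $\N_n(x)=\#\{w\in\A^n:T_wx\in I\}$, which is non-decreasing in $n$. The intervals $S_w(I)$, $w\in\A^n$, cover $I$, so
\begin{equation}\label{e-F}
\text{every interval $O\subset I$ contains some $S_w(I)$ of length at least $c|O|$.}
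\end{equation}

Since $|I|>1$, we can fix $0<a<1/\be$ such that $J=[a,|I|-a]$ has length at least~1. Put $\de=a(1-1/\be)/4$ and $J_r=J+[-r\de,r\de]$. The intervals $S_i(J)$, $i\in\A$, cover $J_4$. Hence the set
\[
W_n(y)=\{w\in\A^n:T_wy\in J\}
\]
is non-empty for $y\in J_4$ and $n\ge1$, and $\#W_n$ is non-decreasing in $n$. On $I\setminus J$ the next digit is forced, and the forced digits bring each interior point of $I$ into $J$. Sorting prefixes by their last visit to $J$, we get
\begin{equation}\label{e-NW}
\#W_n\le\N_n\le1+m(n+1)\#W_n.
\end{equation}

We shall reveal a random point gradually. Fix $\ell$ with $\be^\ell\ge4$ and a point $z_0$, and let $u=(u_0,u_1,\dots)$ be independent and uniform in $[0,\de]$. Given words $v_0,v_1,\ldots\in\A^\ell$, put
\begin{equation}\label{e-kick}
z_{j+1}=T_{v_j}(z_j+u_j),\qquad X_k=z_0+\sum_{j<k}u_j\be^{-j\ell}.
\end{equation}
Then $T_{v_0\cdots v_{k-1}}X_k=z_k$, and $X_k$ has density $1/\de$ on $[z_0+\de/3,z_0+\de]$.

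Call $w,w'\in\A^k$ {\em separated} if $\pi(wv)\ne\pi(w'v')$ whenever $v,v'$ are finite words of equal length. For a vector $\alpha=(\alpha_1,\dots,\alpha_s)$ of complex numbers of modulus~1, define
\begin{equation}\label{e-Gamma}
\Gamma(w)=\sum_j\Bigl(w_j-\frac{m-1}2\Bigr)\alpha^{-j}\in\mathbb C^s,
\end{equation}
with coordinatewise operations. Thus $\Gamma(wv)=\Gamma(w)+\alpha^{-|w|}\Gamma(v)$.

\begin{lem}\label{lem-az}
Let $V(y)\subset W_\ell(y)$, $y\in J_4$, be a measurable family of non-empty sets. Suppose that $\log\#V$ has mean at least $\lambda\ell$ on each interval $[z,z+\de]$ with $z\in J_3$. Then for each $\e>0$ there is $c>0$ such that, for large $n$, every $x\in J_2$ outside a set of measure $e^{-cn}$ has at least $e^{(\lambda-\e)n}$ words in $W_n(x)$. Moreover:
\begin{itemize}
\item[(a)] If each $V(y)$ consists of pairwise separated words, then these words can be chosen with distinct values of $\pi$.
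\item[(b)] Suppose that $|\BE\,\Gamma(v)|\le\kappa\ell$ whenever $y$ is uniform in such an interval and $v$ is uniform in $V(y)$. Then these words can be chosen with $|\Gamma|\le(\kappa+\e)n$.
\end{itemize}
\end{lem}

\begin{proof}
Run (\ref{e-kick}) from $z_0\in J_3$ for $k=\lfloor n/\ell\rfloor$ steps, choosing $v_j$ uniformly in $V(z_j+u_j)$. By Azuma's inequality, except with probability $e^{-cn}$ we have
\[
\sum_{j<k}\log\#V(z_j+u_j)\ge(\lambda-\e/2)n,
\]
and in case (b) also $|\Gamma(v_0\cdots v_{k-1})|\le(\kappa+\e/2)n$. So for $u$ outside a set of probability $2e^{-cn}$, the words satisfying these inequalities have total conditional probability at least $1/2$. Each has conditional probability at most $e^{-(\lambda-\e/2)n}$, so there are at least $\frac12e^{(\lambda-\e/2)n}$ of them. In case (a) they are pairwise separated. Extend each of them to a word in $W_n(X_k)$. Finally, $J_2$ is covered by finitely many intervals $[z_0+\de/3,z_0+\de]$ with $z_0\in J_3$.
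\end{proof}

Here is a first application. Let $w\ne w'$ be words of equal length such that $S_w(I)$ and $S_{w'}(I)$ have a common interior point. The intersection of their interiors is covered by the countably many intervals $S_{wv}(J)\cap S_{w'v'}(J)$ with $|v|=|v'|$. So one of these, say $O$, is non-degenerate. For a suitable fixed $k$, each subinterval of $I$ of length $\de$ contains some $S_p(O)$ with $p\in\A^k$. Take $V(y)=\{pwv,pw'v'\}$ if $y$ lies in some $S_p(O)$, using the first such $p$, and let $V(y)$ be a single word otherwise. Then
\begin{equation}\label{e-pos}
\begin{gathered}
\text{Lemma~\ref{lem-az} applies with some $\lambda>0$,}\\
\text{and (a) applies if $w$ and $w'$ are separated.}
\end{gathered}
\end{equation}

\begin{pro}\label{pro-ga}
For all $\be$ and $m$ there is $\ga>0$ for which (\ref{e-lln}) holds. For each $\e>0$, the measure of $\{y\in J_2:\#W_n(y)<e^{(\ga-\e)n}\}$ decays exponentially.
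\end{pro}

\begin{proof}
We adapt the proof of Kingman's theorem in \cite{KW}. Let $\ga$ be the essential supremum of $\limsup F_n/n$. It is positive by (\ref{e-pos}) with $w=0$, $w'=1$.

Let $0<\lambda<\ga$. The set $\{\limsup F_n/n>\lambda\}$ is mapped into itself by every $S_w$. By (\ref{e-F}) and the density theorem it has full measure. So by (\ref{e-NW}), given $\e>0$, there are $K$ and a set $B$ with $\L(B)\le\e\de$ such that each $y\in I\setminus B$ satisfies $\#W_k(y)\ge4k^2e^{\lambda k}$ for some $1\le k\le K$.

Let $Q_n(x)\ni x$ be the dyadic interval with length in $(\de\be^{-n}/2,\de\be^{-n}]$. Let $M_n(x)$ count the $w\in\A^n$ with $T_wQ_n(x)\subset J_1$, so that $\#W_n\le M_n\le\#W_{n+1}$. Call $n$ {\em bad} for $x$ if more than half of these words have $T_wx\in B$. This happens on at most a proportion $4\e$ of each $Q_n$. If $n$ is not bad, then $M_{n+k}(x)\ge e^{\lambda k}M_n(x)$ for some $1\le k\le K$, because $\sum(4k^2)^{-1}<1/2$. Thus on $J_4$,
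\[
\log M_n\ge\lambda\bigl(n-1-K-\#\{j<n:j\text{ is bad}\}\bigr).
\]
It follows that $\int_{J_4}(\ga-\frac1n\log\#W_n)_+\to0$. Lemma~\ref{lem-az} with $V=W_\ell$ and $\ell$ large now gives the second assertion. The Borel--Cantelli lemma gives (\ref{e-lln}) on $J$, and hence on $I$.
\end{proof}

\section{Proof of Theorem \ref{thm-1}}

In this section $\be$ is a Pisot number. We first show that $F_n$ is, up to a bounded error in every $L^p$, a Birkhoff sum over the greedy map. We then prove that the variance is positive, and finally estimate the large deviations.

\subsection{Reduction to a Birkhoff sum}
Put
\begin{equation}\label{e-Y}
\Y=\Bigl\{\sum_{j=0}^kd_j\be^j:\ k\ge0,\ d_j\in\mathbb Z,\ |d_j|\le m-1\Bigr\}.
\end{equation}
By Garsia's lemma \cite[Lemma~1.51]{Ga}, the non-zero values at $\be$ of integer polynomials with bounded coefficients are bounded away from~0. So $\mathcal D=\Y\cap[-|I|,|I|]$ is finite.

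Let $Tx=\be x\bmod1$ on $[0,1)$, and let $\nu$ be the Parry measure. Its density is bounded above and below, and $(T,\nu)$ is exact \cite{Pa,Ro}. The orbit of~1 lies in $\mathcal D$. Together with the points $k/\be$, it cuts $[0,1)$ into a finite Markov partition. Under $\nu$ the itinerary is an irreducible aperiodic Markov chain, and cylinders of rank $j$ have length comparable to $\be^{-j}$.

We ignore the countable set $\mathbb Q(\be)$. Let $C_n(x)=\{T_wx:w\in\A^n\}\cap I$. Differences of its points lie in $\mathcal D$, so $\#C_n(x)$ has a maximum over all $n$ and $x$. This maximum is attained for some $n=n_0$ and all $x$ in some open interval $O$. (Maximal configurations are used in the same spirit in \cite{Fe09,HHM}.)

Let $R(z)$ be the least $r$ such that every point of $(z+\mathcal D)\cap I$ is mapped into $O$ by some $T_w$ with $|w|\le r-n_0$. Applying (\ref{e-F}) at successive scales gives $\L\{R>r\}\le Ce^{-cr}$. Fix $r_0$ and a cylinder $\Delta$ on which $R\le r_0$ and on which each condition $z+t\in I$, $t\in\mathcal D$, is either always true or always false.

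Let $y,z\in C_j(x)$ and $r\ge R(z)$. For some $i\le r$ the subset $C_i(y)$ of $C_{j+i}(x)$ has maximal cardinality. So these two sets coincide, and hence $C_r(y)=C_{j+r}(x)$. In other words,
\begin{equation}\label{e-merge}
1\le\#\{w\in\A^r:T_wy=y'\}\le m^r\quad\text{for all }y\in C_j(x),\ y'\in C_{j+r}(x).
\end{equation}
Consequently,
\begin{equation}\label{e-add}
|F_{j+n}(x)-F_j(x)-F_n(z)|\le\min\{R(z),n\}\log m\qquad(z\in C_j(x)).
\end{equation}

\begin{lem}\label{lem-psi}
For every $p<\infty$ the functions $\psi_n=F_n-F_{n-1}\circ T$ converge exponentially fast in $L^p(\nu)$, to a function $\psi$. Hence $F_n-\sum_{j<n}\psi\circ T^j$ is bounded in $L^p(\nu)$, and $\int\psi\,d\nu=\ga$.
\end{lem}

\begin{proof}
By (\ref{e-add}), $0\le\psi_n\le(1+R\circ T)\log m$. For $y\in C_n(x)$, consider the words $w\in\A^n$ with $T_wx=y$, and let $h_n(y)$ be the proportion of them which begin with the greedy digit. For $n'\ge n$, the values of $h_{n'}$ and the number $e^{-\psi_{n'}(x)}$ are weighted averages of the values of $h_n$.

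If $T^nx\in\Delta$, then by (\ref{e-merge}) the weights defining $h_{n+r_0}(y')$ are at least $m^{-r_0}$ times a probability vector independent of $y'$. So $\operatorname{osc}h_{n+r_0}\le(1-m^{-r_0})\operatorname{osc}h_n$. Outside a set of exponentially small measure, the orbit visits $\Delta$ at least $cn$ times before time $n$. Then $|e^{-\psi_n}-e^{-\psi_{n'}}|\le Ce^{-cn}$ for all $n'\ge n$. Since $R$ has an exponential tail, the first assertion follows. For the second, write $F_n=\sum_{j<n}\psi_{n-j}\circ T^j$.
\end{proof}

We use the following case of a theorem of Berkes, Liu and Wu \cite{BLW}. Let $(\xi_i)_{i\in\mathbb Z}$ be i.i.d., and let $Y_i=G(\dots,\xi_{i-1},\xi_i,\xi_{i+1},\dots)$ be centred and in $L^p$, $p>2$. Suppose that resampling $\xi_0$ changes $Y_i$ by $O(e^{-c|i|})$ in $L^p$. Then on a suitable probability space $\sum_{0\le i<n}Y_i=\sigma B(n)+o(n^{1/p})$ almost surely, where $\sigma^2=\sum_{i\in\mathbb Z}\BE Y_0Y_i$.

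The step function $\psi_n$ has $O(m^n)$ jumps. So $\psi$ is within $Ce^{-cn}$ in $L^p$ of a function of the first $Cn$ states of the itinerary. By coupling from the past, the Markov chain is a function of an i.i.d.\ sequence, with an exponential tail for the coupling time. Thus the theorem applies to $\psi\circ T^i-\ga$ for every $p$. Lemma~\ref{lem-psi} and the Borel--Cantelli lemma now give the approximation in (i), with $\sigma\ge0$, when $x$ has law $\nu$.

Let $x$ have any absolutely continuous law on $I$. Extend $T$ to $I$ by taking the largest possible digit. Almost every orbit enters $[0,1)$, so by exactness the law of $T^jx$ tends to $\nu$ in total variation. By maximal coupling \cite{Go}, we can couple $x$ with a point $x'$ of law $\nu$ so that almost surely $T^jx=T^jx'$ for some $j$. Then $F_n(x)-F_n(x')$ is bounded, by (\ref{e-add}). So the approximation holds for $x$ as well.

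\subsection{Proof that $\sigma>0$}
Suppose $\sigma=0$. The correlations of $\psi$ decay exponentially, so the Birkhoff sums of $\psi-\ga$ are bounded in $L^2$. Therefore $\psi-\ga=g-g\circ T$ with $g\in L^2(\nu)$. Letting $n\to\infty$ in (\ref{e-add}), we get
\begin{equation}\label{e-cob}
|g(x)-g(T^jx)-F_j(x)+\ga j|\le r_0\log m\quad\text{for a.e. }x\in T^{-j}\Delta.
\end{equation}
By the choice of $\Delta$, the function $F_j$ is constant on each interval which $T^j$ maps affinely onto $\Delta$. Such intervals shrink to almost every point, in particular to a point of approximate continuity of $g$. So (\ref{e-cob}) shows that $g$ is essentially bounded on $\Delta$. Using (\ref{e-cob}) again, we get $F_j\le\ga j+C$ a.e.\ on $\Delta\cap T^{-j}\Delta$.

Fix $p$ with $S_p(I)\subset\Delta$. By Garsia's lemma, some $w\in\A^j$ shares its value with at least $c(m/\be)^j$ words. So $\N_{j+|p|}\ge c(m/\be)^j$ on $S_{pw}(I)$. As the chain is irreducible and aperiodic, $S_{pw}(I)$ contains an interval mapped onto $\Delta$ by $T^{j+k}$, where $k\ge|p|$ does not depend on $j$. Hence $\ga\ge\log(m/\be)$. This contradicts \cite[Theorem~1.3]{FS}, and (i) is proved.

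\subsection{Proof of (ii)}
We begin with the lower bound. By the central limit theorem, $F_k\le\ga k-2\sqrt k$ on a fixed proportion of $\Delta$ for all large $k$. The function $F_k$ is constant between consecutive endpoints of the intervals $S_w(I)$, $w\in\A^k$. By Garsia's lemma these gaps have length comparable to $\be^{-k}$. So each gap inside $\Delta$ contains an interval mapped affinely onto $\Delta$ by $T^\ell$, where $\ell-k$ is a constant.

Thus for all large $\ell$ we have disjoint intervals filling a proportion $c$ of $\Delta$, each mapped onto $\Delta$ by $T^\ell$, on which $F_\ell\le\ga\ell-\sqrt\ell-r_0\log m$. Iterating and using (\ref{e-add}), we find that $F_{n\ell}\le n(\ga\ell-\sqrt\ell)$ on a set of measure at least $c^n|\Delta|$. It remains to take $\ell=\lfloor(2\e)^{-2}\rfloor$.

For the upper bound, fix a sign. The step function $\pm(F_k-\ga k)+\min\{R,k\}\log m$ has $O(m^k)$ jumps. Let $G(x)$ be its supremum over the cylinder of rank $Kk$ containing $x$, where $K$ is a large constant. By Lemma~\ref{lem-psi} and the decay of correlations,
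\[
\int G\,d\nu\le C,\qquad\int G^2\,d\nu\le Ck,\qquad|G|\le Ck.
\]
Hence $\int e^{(K+1)G/k}d\nu\le1+C/k$. By (\ref{e-add}), $\pm(F_{nk}-\ga nk)\le\sum_{i<n}G\circ T^{ik}$. Split the indices into classes modulo $K+1$. Within a class the terms depend on blocks of the itinerary which are $k$ apart, so each is independent of its predecessors up to a factor $1+O(e^{-ck})$. H\"older's and Chebyshev's inequalities give
\[
\nu\{\pm(F_{nk}-\ga nk)\ge\e nk\}\le e^{Cn/k-\e n}.
\]
Taking $k=\lceil2C/\e\rceil$ proves the bound on $[0,1)$, with an adjustment of $c$ for lengths not divisible by $k$. Outside a set of measure $Ce^{-c\e n}$, a point of $I$ enters $[0,1)$ within $\e n/(8\log m)$ steps, at a point where $R\le\e n/(8\log m)$. So (\ref{e-add}) extends the bound to $I$. \qed

\section{An entropy estimate}

In this section $b>1$ and a finite set $D\subset\R$ are fixed, and $\chi=\log b$. Terms $O(1)$ depend only on $b$ and $D$. For $t\in\mathbb Z$, let $[x]_t$ be the dyadic interval containing $x$ with length in $[b^{-t},2b^{-t})$.

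\begin{pro}\label{pro-ent}
Let $\Theta$ be an invertible ergodic measure preserving transformation of a standard probability space, and let $\E$ be a $\Theta$-invariant $\sigma$-algebra. Let $d_j=d_0\circ\Theta^j$ take values in $D$. Put $U_n=\sum_{j=1}^nd_jb^{-j}$ and $Y=\lim U_n$. If
\[
\liminf_{n\to\infty}\frac1nH(U_n\mid[U_n]_n,\E)>0,\quad\text{then}\quad\lim_{n\to\infty}\frac1nH([Y]_n\mid\E)=\chi.
\]
\end{pro}

For trivial $\E$ this follows from Jordan and Rapaport \cite{JR} under exponential separation, and from Kittle and Kogler \cite{KK} or \cite{OAI} when the digits are independent. From the last two papers we take the idea of adding independent copies of a block. We combine it with random shifts, a device which also appears in \cite{CFMZ2}. Lemma~\ref{lem-grow} follows Hochman's method \cite{Ho}, and decompositions into two-point measures are used by Varj\'u \cite{Va}.

Write $H_{s,t}(X\mid\G)=H([X]_t\mid[X]_s,\G)$, and $H_{s,t}(\zeta)$ for the unconditional version when $X$ has law $\zeta$. This quantity is additive over adjacent ranges of scales, concave in the law, and decreasing in $\G$. It changes by $O(1)$ if we add to $X$ a $\G$-measurable variable or a variable of size $O(b^{-t})$, or if we replace $(X,s,t)$ by $(b^{-n}X,s+n,t+n)$. In particular, $H_{s,t}(\zeta*\zeta')\ge H_{s,t}(\zeta)-O(1)$.

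\subsection{Pairs}
Put $Q=\lceil3b\rceil+1$. A {\em $j$-pair} is the uniform measure on two points whose distance lies in $[b^{-j},Qb^{-j}]$. For a finitely supported probability measure $\zeta$, let $p_j(\zeta)$ be the largest $p$ such that $\zeta$ dominates $p$ times a mixture of $j$-pairs. Translates of $j$-pairs are $j$-pairs, so
\begin{equation}\label{e-conv}
1-p_j(\zeta*\zeta')\le(1-p_j(\zeta))(1-p_j(\zeta')).
\end{equation}

\begin{lem}\label{lem-pair}
$c\sum_{s<j\le t}p_j(\zeta)-C\le H_{s,t}(\zeta)\le C\sum_{s<j\le t}\sqrt{p_j(\zeta)}+C$.
\end{lem}

\begin{proof}
Choose $r$ with $b^r\ge2Q$, and translate $\zeta$ by a uniform random element of $[0]_s$. For $s+r\le j\le t-r$, the two points of a $j$-pair have different $[\cdot]_{j+r}$. With probability at least $1/2$ they have the same $[\cdot]_{j-r}$. By concavity, the mean of $H_{j-r,j+r}$ is at least $\frac12p_j\log2$. Summing over $j$ gives the first inequality.

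For the second, call the intervals $[kb^{-j},(k+1)b^{-j})$ {\em $j$-cells}. For $X$ with law $\zeta$ we define $j$-cells $C_j$, each equal or adjacent to the $j$-cell of $X$. Let $C_s$ contain $X$. Given $C_{j-1}$, at most $Q$ of the $j$-cells meet $C_{j-1}$ or its two neighbours. Let $C^*$ be the heaviest of them (the leftmost, in case of a tie). Put $C_j=C^*$ if the cell of $X$ is equal or adjacent to $C^*$. Otherwise let $C_j$ be the cell of $X$, and call this a {\em jump}.

A jump can only occur from a cell $E$ for which some cell $E'$, between 2 and $Q-1$ places away, has $\zeta(E')\ge\zeta(E)$. Let $\zeta_E$ denote the normalized restriction. The sum of $\frac{\zeta(E)}{2Q}(\zeta_E+\zeta_{E'})$ over all such $E$ is dominated by $\zeta$, and is a multiple of a mixture of $j$-pairs. So a jump has probability at most $Qp_j$. Hence $H(C_j\mid C_{j-1})\le C\sqrt{p_j}$, and we sum over $j$.
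\end{proof}

\begin{lem}\label{lem-win}
Under the hypothesis of Proposition~\ref{pro-ent} there is $c_1>0$ such that for every large $\ell$, some integer $i\ge1$ satisfies $H_{i\ell,(i+1)\ell}(U_\ell\mid\E)\ge c_1\ell$.
\end{lem}

\begin{proof}
Let $\zeta$ be the law of $U_\ell$ given $\E$. Put $\bar p_j=\BE p_j(\zeta)$ and $r_j=\frac1\ell\sum_{t=0}^{\ell-1}\bar p_{j+t}$. Take $k$ independent copies of the random measure $\zeta$. Dilate each by $b^t$, with its own independent uniform $t\in\{0,\dots,\ell-1\}$, and convolve them. The result has at most $(k+1)^{2\ell\#D}$ atoms. By (\ref{e-conv}) and Lemma~\ref{lem-pair},
\[
\sum_j\bigl(1-(1-r_j)^k\bigr)\le C\ell\log(k+1).
\]
Hence $\#\{j:r_j\ge2^{-n}\}\le C\ell n$ for all $n\ge1$. If $r_j<\eta$ for all $j>\ell$, then Lemma~\ref{lem-pair} and Jensen's inequality give
\begin{align*}
H(U_\ell\mid[U_\ell]_\ell,\E)&\le C+C\ell\sqrt{r_{\ell+1}}+C\sum_{j>\ell}\sqrt{r_j}\\
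&\le C+C\ell\Bigl(\sqrt\eta+\sum_{n:\,2^{-n}<\eta}n2^{-n/2}\Bigr).
\end{align*}
For a small fixed $\eta$ and large $\ell$ this contradicts the hypothesis. So $r_j\ge\eta$ for some $j>\ell$. The range $[j,j+\ell)$ is covered by two ranges $(i\ell,(i+1)\ell]$ with $i\ge1$, and Lemma~\ref{lem-pair} applies to one of them.
\end{proof}

\subsection{Growth of entropy under convolution}
Put
\[
\PP_n=\E\vee\sigma(d_j:j\le n),\quad h=H(d_1\mid\PP_0),\quad e_n=H(d_1,\dots,d_n\mid\E)-nh.
\]
Then $e_n=o(n)$, and $e_n$ is the mutual information of $(d_1,\dots,d_n)$ and $\PP_0$ given $\E$. Let $\rho$ be the law of $Y$ given $\PP_0$. Put $\varphi_n=H_{0,n}(\rho)$ and $\vartheta=\limsup\BE\varphi_n/n$. By concavity,
\begin{equation}\label{e-sup}
H_{s,s+M}(\rho)\ge\BE(\varphi_M\circ\Theta^s\mid\PP_0)-O(1).
\end{equation}
Sum this over $0\le s\le n-M$ and apply the mean ergodic theorem. As $M$ is arbitrary, we get $\BE(\vartheta-\varphi_n/n)_+\to0$. Therefore $\varphi_n/n\to\vartheta$ in $L^1$. Since $e_n=o(n)$, it follows that
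\begin{equation}\label{e-dim}
H([Y]_n\mid\E)=\vartheta n+o(n).
\end{equation}
We assume $\vartheta<\chi$ and derive a contradiction.

\begin{lem}\label{lem-grow}
There is $c_2>0$ such that the following holds for large $n$. Let $(\rho',\zeta)$ be a random pair of measures, where $\rho'$ is distributed as $\rho$ and $\zeta$ is supported on a finite subset of $[0,2]$. If $\BE H_{0,n}(\zeta)\ge c_1n/2$, then $\BE H_{0,n}(\rho'*\zeta)\ge(\vartheta+c_2)n$.
\end{lem}

\begin{proof}
By Lemma~\ref{lem-pair}, $\BE\#\{1\le j\le n:p_j(\zeta)\ge\eta\}\ge\eta n$ for some $\eta=\eta(c_1)>0$. Fix a large $M$ and put $k=\lceil b^{2M}\rceil$.

Suppose $p_j(\zeta)\ge\eta$. Apart from a mass $O_\eta(1/k)$, the measure $\zeta^{*k}$ is a mixture of translates of convolutions of $j$-pairs, with between $\eta k/2$ and $k$ factors. Such a convolution has standard deviation $O(b^{M-j})$. By the Littlewood--Offord inequality \cite{Er}, it gives mass $O_\eta(b^{-M})$ to each interval of length $2b^{-j}$. Hence $H_{j-M,j}(\zeta^{*k})\ge M\chi-O_\eta(1)$.

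For the other $j\ge M$ we use the bound $\BE(\vartheta M-H_{j-M,j}(\rho'))_+=o(M)$, which holds uniformly in $j$ by (\ref{e-sup}). Summing over $M\le j\le n$, with $M$ large and then $n$ large, we obtain
\[
\BE H_{0,n}(\rho'*\zeta^{*k})\ge\vartheta n+\tfrac12\eta(\chi-\vartheta)n.
\]
For discrete independent $X,Z_1,Z_2,\dots$ with the $Z_i$ identically distributed, the increments of $H(X+Z_1+\dots+Z_i)$ are non-increasing in $i$ \cite{KV}. Rounding to multiples of $b^{-n}$, we deduce that
\[
H_{0,n}(\rho'*\zeta^{*k})-H_{0,n}(\rho')\le k\bigl(H_{0,n}(\rho'*\zeta)-H_{0,n}(\rho')\bigr)+O_k(1).
\]
So $c_2=\eta(\chi-\vartheta)/(4k)$ will do.
\end{proof}

\subsection{Proof of Proposition \ref{pro-ent}}
Fix a large $n$, and let $\ell\to\infty$ through multiples of $n$. Take $i$ from Lemma~\ref{lem-win} and put $t=i\ell$. Let $B_k=(d_{k\ell+1},\dots,d_{(k+1)\ell})$ and $U^{(k)}=U_\ell\circ\Theta^{k\ell}$. Define
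\[
\G_k=\PP_{(k-i)\ell}\vee\sigma\bigl([U^{(j)}]_t:k-i\le j<k\bigr).
\]
This is a stationary filtration with $\PP_{(k-i)\ell}\subset\G_k\subset\PP_{k\ell}$. So each of its steps has conditional entropy $\ell h$, that is, $H(B_{-i},[U^{(0)}]_t\mid\G_0)=\ell h$. Hence
\[
H(B_{-i}\mid\G_0)\ge\ell h-H([U^{(0)}]_t\mid\E)=H(B_{-i}\mid[U^{(-i)}]_t,\E)-e_\ell.
\]
Thus, given $[U^{(-i)}]_t$ and $\E$, the $\sigma$-algebra $\G_0$ carries at most $e_\ell$ information about $B_{-i}$. Put $Z=b^t(U^{(-i)}-\min[U^{(-i)}]_t)\in[0,2)$. By the choice of $i$, we have $H_{0,\ell}(Z\mid\G_0)\ge c_1\ell-o(\ell)$. Both $Z$ and $\G_0$ are $\PP_0$-measurable, so conditioning also on $B_0$ costs at most $e_\ell$:
\begin{equation}\label{e-Z}
H_{0,\ell}(Z\mid\G_0,B_0)\ge c_1\ell-o(\ell).
\end{equation}

For $K\ge i$, the variable $b^{K\ell}Y\circ\Theta^{-K\ell}=Y+\sum_{j=1}^Kb^{j\ell}U^{(-j)}$ is the sum of $Y+Z$, a $\G_0$-measurable term and an error $O(b^{-\ell})$. So $H_{K\ell,(K+1)\ell}(Y\mid\E)\ge H_{0,\ell}(Y+Z\mid\G_0)-O(1)$. Averaging over $K$ and using (\ref{e-dim}), we get
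\begin{equation}\label{e-up}
H_{0,\ell}(Y+Z\mid\G_0)\le\vartheta\ell+O(1).
\end{equation}

We now bound the left side from below. For $s=0,n,\dots,\ell-n$, put
\[
\mathcal H_s=\G_0\vee\sigma([Z]_s,d_1,\dots,d_s),\qquad Z_s=b^s(\min[Z]_{s+n}-\min[Z]_s),
\]
and let $\zeta_s$ be the law of $Z_s$ given $\mathcal H_s$. By (\ref{e-Z}), the average over $s$ of $\BE H_{0,n}(\zeta_s)$ is at least $c_1n/2$. Note that
\[
\E\vee\sigma(d_1,\dots,d_s)\subset\mathcal H_s\subset\mathcal H_s\vee\sigma(Z_s)\subset\PP_s.
\]
By martingale convergence, the conditional laws of $(d_{s+1},\dots,d_{s+n})$ given the first and the last of these $\sigma$-algebras are at mean total variation distance $o(1)$ as $s\to\infty$. So given $\mathcal H_s$, the joint law of $Z_s$ and these digits is, up to $o(1)$ in mean, the product of $\zeta_s$ and their law given $\PP_s$. As $n$ is fixed, entropy at scale $b^{-n}$ is uniformly continuous in total variation. Therefore
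\begin{align*}
H_{0,\ell}(Y+Z\mid\G_0)&\ge\sum_sH_{s,s+n}(Y+Z\mid\mathcal H_s)\\
&\ge\sum_s\bigl(\BE H_{0,n}((\rho\circ\Theta^s)*\zeta_s)-O(1)\bigr)-o(\ell).
\end{align*}
By Lemma~\ref{lem-grow}, applied with a uniformly random $s$, this is at least $(\vartheta+c_2)\ell-O(\ell/n)-o(\ell)$. For large $n$ this contradicts (\ref{e-up}). \qed

\section{Proof of Theorem \ref{thm-2}}

From now on $\be$ is not a Pisot number. By a theorem of Feng \cite{Fe16}, which builds on work of Akiyama and Komornik \cite{AK}, this and $\be<m$ imply that {\em the set $\Y$ in (\ref{e-Y}) is dense in $\R$}.

The idea of the proof is as follows. The points whose growth over $L$ steps falls short by $\e L$ form a set $B_1$ of measure $e^{-c(\e)L}$, where $c(\e)$ may be very small. We show that the branches of a given $x$ cannot all keep visiting $B_1$, unless they also keep visiting a set $B_0$ of measure $e^{-cL}$, with $c$ independent of $\e$.

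\subsection{A reduction}
We use the notation (\ref{e-kick}), with block length $L$ in place of $\ell$.

\begin{pro}\label{pro-key}
There are $c,C>0$ such that for each small $\e>0$ and all large $L$ there is a set $B_0$ with $\L(B_0)\le e^{-cL}$ and the following property. For each $z_0\in J_1$ one can define random points $y_0,y_1,\dots$ jointly with $u$, each having conditional density at most $1/\de$ given its predecessors, such that for all large $n$, almost surely,
\begin{equation}\label{e-key}
F_{nL}(X_n)\ge(\ga-C\e)nL-CL\,\BE\bigl(\#\{j<n:y_j\in B_0\}\mid u\bigr).
\end{equation}
\end{pro}

We first deduce Theorem~\ref{thm-2}. Put $q_0=\min\{c/C,(\log\be)/\ga\}$ and let $0\le q\le q_0$. By (\ref{e-key}) and Jensen's inequality,
\[
\BE\,\N_{nL}(X_n)^{-q}\le e^{-q(\ga-C\e)nL}\bigl(1+e^{qCL}\L(B_0)/\de\bigr)^n\le e^{-q(\ga-C\e)nL}(1+1/\de)^n.
\]
Finitely many intervals $[z_0+\de/3,z_0+\de]$ with $z_0\in J_1$ cover $J$. Letting $n\to\infty$, then $L\to\infty$, then $\e\to0$, we get $\int_J\N_n^{-q}\le e^{-q\ga n+o(n)}$.

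If $a\be^{-k}\le x<a\be^{1-k}$ with $1\le k\le n$, then $\be^kx\in J$ and $\N_n(x)\ge\N_{n-k}(\be^kx)$. The other end of $I$ is symmetric. Since $q\ga\le\log\be$, summing over $k$ gives the same bound for $\int_I\N_n^{-q}$. The opposite bound follows from (\ref{e-lln}). This proves (\ref{e-mom}), and Chebyshev's inequality gives (\ref{e-lin}).

\subsection{Proof of Proposition \ref{pro-key} when $\be$ is not a Salem number}

For $m=2$, statements like the next lemma appear in \cite{CFMZ2}.

\begin{lem}\label{lem-sep}
There are separated words $w,w'$ such that $S_w(I)$ and $S_{w'}(I)$ have a common interior point. Moreover, the words not separated from a given word of length $L$ take at most $CL^C$ values under $\pi$.
\end{lem}

\begin{proof}
If $\be$ is transcendental, any two distinct words of equal length are separated. So let $\be$ be algebraic. If $w,w'\in\A^L$ are not separated, then $t=\be^L(\pi(w)-\pi(w'))$ is a combination of $1,\dots,\be^{L-1}$, and also a finite combination of negative powers of $\be$. In both cases the coefficients are integers of modulus less than $m$. At each place of $\mathbb Q(\be)$, one of the two expressions bounds $t$. We find that $t$ is an algebraic integer all of whose conjugates are $O(L)$. This proves the second assertion.

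As $\be$ is neither a Pisot nor a Salem number, $|\be|_v>1$ at some place $v$ other than the given real one. Suppose the first assertion fails. Then $|t|_v$ is bounded on $\Y\cap[-|I|,|I|]$. Let $\pi_v(w)=\sum w_j\be^{-j}$, summed in the completion at $v$. If two infinite sequences have $\pi(w)=\pi(w')$, then $\sum_{j\le k}(w_j-w'_j)\be^{k-j}$ stays in that set, so $\pi_v(w)=\pi_v(w')$. Since $\pi$ is a quotient map, $\pi_v=g\circ\pi$ for a continuous function $g$ on $I$.

Write $t\in\Y$ as $\be^k(\pi(w)-\pi(w'))$ with $w,w'\in\A^k$. Then $S_w(y)=S_{w'}(y+t)$. Hence $g(y+t)-g(y)=t_v$ whenever $y,y+t\in I$, where $t_v$ is the image of $t$ in the completion. In particular, $g(0)=0$ and $g(1)=1$. If $v$ is non-archimedean, this contradicts the connectedness of $I$. If $v$ is archimedean, the density of $\Y$ makes $g$ additive, so $g(y)=y$. Applying this to a small positive $t\in\Y$ and to $\be t$ gives $\be_v=\be$, a contradiction.
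\end{proof}

By (\ref{e-pos}) there is $c>0$ such that, for large $L$, the set
\[
B_0=\{y\in J_2:\#\pi(W_L(y))<e^{cL}\}
\]
has measure at most $e^{-cL}$. By Proposition~\ref{pro-ga}, the measure of
\[
B_1=\{y\in J_2:\#W_L(y)<e^{(\ga-\e)L}\}
\]
tends to zero. Put $b=\be^L$ and $y_j=z_j+u_j-\tau_j$, where the $\tau_j$ are independent and uniform in $[0,\de/b]$. With probability $1-\e$, choose $v_j$ uniformly in $W_L(y_j)$. With probability $\e$, choose a value uniformly in $\pi(W_L(y_j))$ and let $v_j$ be the first word with that value. (If $y_j\notin J_2$, put $v_j=0^L$.)

If $z_j\in J_1$, then $y_j\in J_2$ and $z_{j+1}\in J_1$. Because of $\tau_j$, the law of $v_j$ is a $(b/\de)$-Lipschitz function of $z_j+u_j\in\R$ in total variation. The functions $f_i(z)=\BP(z-\tau_0\in B_i)$ are Lipschitz too.

Now regard $u$ as an arbitrary element of $[0,\de]^{\mathbb N}$. Then $((u_j,u_{j+1},\dots),z_j)$ is a Feller chain on the compact space $[0,\de]^{\mathbb N}\times J_1$.

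\begin{lem}\label{lem-stat}
If $L$ is large, every stationary law of this chain satisfies
\[
\BE f_1(z_0+u_0)\le3\e+2\,\BE f_0(z_0+u_0).
\]
\end{lem}

\begin{proof}
We may assume that the law is ergodic and that $\BE f_0(z_0+u_0)\le1/2$. Extend the process to negative times. Put $\E=\sigma(u_j:j\in\mathbb Z)$, $\F_n=\E\vee\sigma(z_j,v_{j-1}:j\le n)$ and $d_{j+1}=b\pi(v_j)$. By concavity, $H(d_{j+1}\mid\F_j)\ge\e cL/2$. In the notation of Proposition~\ref{pro-ent}, $Y=z_0+\sum_{j\ge0}u_jb^{-j}$ is $\F_0$-measurable. By Lemma~\ref{lem-sep}, each value of $U_n$ comes from at most $(CL^C)^n$ sequences $d_1,\dots,d_n$. Hence
\[
H(U_n\mid[U_n]_n,\E)\ge H(U_n\mid\F_0)-O_L(1)\ge n\bigl(\e cL/2-\log(CL^C)\bigr)-O_L(1).
\]
For large $L$, Proposition~\ref{pro-ent} yields $H([z_0]_n\mid\E)/n\to\log b$.

We pass from full dimension to smoothness in the manner of \cite{Le}. For each $k$, let $j=j(k)$ be such that $r_k=b^k2^{-j}\in(\e\de/2,\e\de]$. Write $z_0=z_0^*+2^{-j}\xi$ with $z_0^*\in2^{-j}\mathbb Z$ and $\xi\in[0,1)$. For each fixed $M$, the entropy of the first $M$ binary digits of $\xi$ given $(z_0^*,\E)$ tends to $M\log2$ along a set of $j$ of density one. The set $\{j(k)\}$ has positive density. So along a subsequence of $k$, the law of $\xi$ given $(z_0^*,\E)$ tends weakly to the uniform law, in probability.

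Run a second chain $(z_i^*)$ from $z_0^*$ with the same $u$. Given $z_0$ and $\E$, the laws of the first $k$ words in the two chains differ in total variation by at most $\sum_{i<k}b^{i+1}2^{-j}/\de\le2\e$. When the words agree, $z_k=z_k^*+r_k\xi$. Thus
\[
\BE f_1(z_k+u_k)\le2\e+\BE f_1(z_k^*+u_k+r_k\xi),
\]
where $z_k^*$ is conditionally independent of $\xi$ given $(z_0^*,\E)$. The left side does not depend on $k$. Along our subsequence, the upper limit of the right side is at most $2\e+2\L(B_1)/(\e\de)$. This is less than $3\e$ for large $L$.
\end{proof}

Weak limits of Ces\`aro averages of the chain are stationary, even when the initial states vary. So Lemma~\ref{lem-stat} implies that for large $n$, for every $u$ and every $z_0\in J_1$,
\[
\sum_{j<n}\BP(y_j\in B_1\mid u)\le4\e n+2\sum_{j<n}\BP(y_j\in B_0\mid u).
\]
The word $v_0\cdots v_{n-1}$ is a prefix of an expansion of $X_n$. So $F_{nL}(X_n)$ is at least the entropy of this word for the given $u$. By concavity, that entropy is at least $(1-\e)(\ga-\e)L\sum_{j<n}\BP(y_j\notin B_1\mid u)$. This proves (\ref{e-key}). When $u$ is i.i.d.\ uniform, $u_j$ is independent of $\tau_j$ and of the past, which gives the required bound on the density of $y_j$. \qed

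\subsection{Proof of Proposition \ref{pro-key} when $\be$ is a Salem number}

Here a point has only polynomially many distinct remainders, and Proposition~\ref{pro-ent} is of no use. Instead we steer the conjugates of modulus one to a distant random position and keep them there.

Let the other conjugates of $\be$ be $\be^{-1}$ and $\alpha_1,\bar\alpha_1,\dots,\alpha_s,\bar\alpha_s$, and define $\Gamma$ by (\ref{e-Gamma}). For $t\in\mathbb Z[\be]$, let $t'$ and $t^{(i)}$ be its conjugates at $\be^{-1}$ and $\alpha_i$. We use the real inner product on $\mathbb C^s$. The reflection $w_j\mapsto m-1-w_j$ changes the sign of $\Gamma(w)$ and reflects $S_w(J)$ about the midpoint of $J$.

\begin{lem}\label{lem-still}
For each $\e>0$, every $y\in J_2$ outside a set $B_1$, whose measure is exponentially small in $L$, has at least $e^{(\ga-\e)L}$ words $w\in W_L(y)$ with $|\Gamma(w)|\le\e L$.
\end{lem}

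\begin{proof}
By Vitali's theorem, finitely many disjoint intervals $S_p(J)$ of length at most $\e\de$ cover $J_4$ up to measure $\e\de$. For large $\ell$, put $V(y)=pW_{\ell-|p|}(T_py)$ on $S_p(J)$, and let $V(y)$ be a single word elsewhere. The intervals $S_p(J)$ contained in $[z,z+\de]$ fill a proportion at least $1-3\e$ of it. On each of them the mean of $\log\#V$ is at least $(\ga-\e)\ell$, by Proposition~\ref{pro-ga}. By symmetry, the mean of $\Gamma(v)$ there is $\Gamma(p)$. So Lemma~\ref{lem-az}(b) applies with $\lambda=\ga-C\e$ and $\kappa=C\e$. As $\e$ is arbitrary, this suffices.
\end{proof}

\begin{lem}\label{lem-steer}
There is $c>0$ such that, for large $L$, every $y\in J_2$ outside a set $B_0$ of measure at most $e^{-cL}$ has the following property. For each unit vector $e\in\mathbb C^s$, some $w\in W_L(y)$ satisfies $\langle e,\Gamma(w)\rangle\ge cL$.
\end{lem}

\begin{proof}
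A {\em tiling} of an interval $O\subset J$ is a family $\W$ of words such that the $S_w(J)$, $w\in\W$, partition $O$ up to a null set, and $\sum_\W\be^{-|w|}e^{\theta|w|}<\infty$ for some $\theta>0$. Put $\Gamma(\W)=\sum_\W\be^{-|w|}\Gamma(w)$. Tilings exist: by (\ref{e-F}), remove an $S_w(J)$ of comparable length from the middle third of $O$, and repeat in the two remaining intervals. If $|O|\ge|J|/2$, this construction gives $|\Gamma(\W)|\le C$.

\smallskip\noindent{\bf Step 1.} {\em For each $i$, the numbers $t^{(i)}$ with $t\in\Y$, $|t|<|J|/2$, are unbounded.}
By density, for any $N\ge1$ there is $t\in\Y$ with $|1+\be^Nt|<\be^{-N}$. Both $t$ and $1+\be^Nt$ are elements of $\Y$ of size $O(\be^{-N})$, and one of them has $i$-th conjugate of modulus at least $1/2$. So there are arbitrarily small $t_1\in\Y$ with $|t_1^{(i)}|\ge1/2$. Given $t\in\Y$ with $|t|<|J|/2$, take $N$ large and then such a $t_1$ small. Both numbers $t\pm\be^Nt_1$ lie in $\Y$ and have modulus less than $|J|/2$. For one choice of sign, $|t^{(i)}|^2$ increases by at least $1/4$. Now iterate.

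\smallskip\noindent{\bf Step 2.} {\em For each $i$ there is a tiling $\W_i$ of $J$ such that the $i$-th coordinate of $\Gamma(\W_i)$ is non-zero.}
Otherwise that coordinate takes the same value on any two tilings of the same subinterval. Let $t\in\Y$ with $|t|<|J|/2$, and write $t=\be^k(\pi(w)-\pi(w'))$ with $w,w'\in\A^k$. Adding a common prefix, we may assume that $S_w(I)\subset J$. Let $O=J\cap(J-t)$, and let $\W,\W'$ be the tilings of $O$ and $O+t$ constructed above. Then $w\W$ and $w'\W'$ tile the same interval. We have
\[
\be^k\,\Gamma(w\W)=\frac{|O|}{|J|}\Gamma(w)+\alpha^{-k}\Gamma(\W),
\]
and similarly for $w'\W'$. The $i$-th coordinate of $\Gamma(w)-\Gamma(w')$ has modulus $|t^{(i)}|$. So $|t^{(i)}|\le C$, contrary to Step~1.

\smallskip\noindent{\bf Step 3.} Fix a unit vector $e$. If $e_i\ne0$, then $n\mapsto\langle e,\alpha^{-n}\Gamma(\W_i)\rangle$ is a non-trivial combination of $2s$ distinct geometric progressions. So it cannot vanish at $2s$ consecutive integers. By compactness, among any $2s$ consecutive integers there is an $n$ with
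\[
\max_i|\langle e,\alpha^{-n}\Gamma(\W_i)\rangle|\ge c,
\]
where $c$ does not depend on $e$. Fix also a symmetric tiling $\W_0$ of $J$ which contains words of $2s$ consecutive lengths. Then $\Gamma(\W_0)=0$.

Expand a uniform $y\in J$ in rounds. In each round we first read the word of $\W_0$ whose interval contains the current remainder. Let $n$ be the total length read so far. We then read a word from whichever of $\W_1,\dots,\W_s$ and their reflections maximizes $\langle e,\alpha^{-n}\Gamma(\W)\rangle$. After each word the remainder is again uniform in $J$, independently of the past.

Thus in each round $\langle e,\Gamma\rangle$ increases by at least some $c'>0$ in conditional mean. The length of a round has a uniformly exponential tail, and the increment is at most a constant times this length. By Chernoff's bound there is $c''>0$ such that, for any fixed $\eta>0$, the following hold outside a set whose measure is exponentially small in $L$:
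\begin{itemize}
\item at least $c''L$ rounds are completed within $L$ digits;
\item for every $k\ge c''L$, the first $k$ rounds contribute at least $c'k/2$;
\item none of the first $L$ rounds is longer than $\eta L$.
\end{itemize}
Extend the completed rounds to a word $w\in W_L(y)$. For small $\eta$ we get $\langle e,\Gamma(w)\rangle\ge c'c''L/4$. Since $|\Gamma(w)|\le CL$, a fixed finite net of directions $e$ suffices. Finally, one initial digit takes any point of $J_2$ into $J$.
\end{proof}

We take $B_0$ and $B_1$ to be the exact sets where these two lemmas fail. They are finite unions of intervals, since $W_L$ is a step function. Let $\omega$ be uniform in the ball of radius $M$ in $\mathbb C^s$, independently of $u$, where $M$ will be chosen after $L$. Put $y_j=z_j+u_j$ and $G_j=\Gamma(v_0\cdots v_{j-1})$. Call $j$ {\em near} if $|G_j-\omega|\le L^2$, and {\em far} otherwise. We choose $v_j\in W_L(y_j)$ according to four cases.
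\begin{itemize}
\item[(1)] If $j$ is near and $y_j\notin B_1$, choose $v_j$ uniformly among the words of Lemma~\ref{lem-still}.
\item[(2)] If $j$ is near and $y_j\in B_1$, choose the first word.
\item[(3)] If $j$ is far and $y_j\notin B_0$, use Lemma~\ref{lem-steer} to make $|G_{j+1}-\omega|\le|G_j-\omega|-cL/2$.
\item[(4)] If $j$ is far and $y_j\in B_0$, choose the first word.
\end{itemize}
The conditional density of $y_j$ is at most $1/\de$. Let $n_1,\dots,n_4$ be the numbers of steps $j<n$ of each kind. Following the distance to $\omega$, we find that
\begin{equation}\label{e-count}
cLn_3/2\le M+\e Ln_1+CL(n_2+n_4).
\end{equation}

We claim that, for every $u$ and $j$, case (2) has conditional probability at most $\e$. The vectors $(t,t',t^{(1)},\dots,t^{(s)})$, $t\in\mathbb Z[\be]$, form a lattice $\Lambda$ in $\R^2\times\mathbb C^s$. Take $t=\be^{jL}\pi(v_0\cdots v_{j-1})$. Then $y_j=\xi_j-t$, where $\xi_j$ depends only on $z_0$ and $u$. Also $|t'|\le C$ and $(t^{(i)})_i=\alpha^{jL}G_j+O(1)$. So in case (2),
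\[
(\xi_j,0,\alpha^{jL}\omega)\in\Lambda+B_1\times[-C,C]\times\{|\cdot|\le2L^2\}.
\]

The vector $\alpha^{jL}\omega$ is again uniform in the ball of radius $M$. A non-trivial character of the torus $(\R^2\times\mathbb C^s)/\Lambda$ is given, through the trace form, by a non-zero element of $\mathbb Q(\be)$. No conjugate of that element vanishes, so the character is non-trivial on $\mathbb C^s$. By Weyl's criterion, the ball equidistributes in the torus as $M\to\infty$, uniformly over its translates. So the probability in question is at most $CL^{4s}\L(B_1)+o(1)$ as $M\to\infty$, uniformly in $u$ and $j$. The claim follows by taking $L$ large and then $M$ large.

Thus $\BE(n_2\mid u)\le\e n$. By (\ref{e-count}), for $n\ge M/\e$,
\[
\BE(n_1\mid u)\ge(1-C\e)n-C\,\BE(n_4\mid u),
\]
with $C$ independent of $\e$ and $L$. As before, $F_{nL}(X_n)$ is at least the entropy of $v_0\cdots v_{n-1}$ for the given $u$. This entropy is at least $(\ga-\e)L\,\BE(n_1\mid u)$, which proves (\ref{e-key}). Proposition~\ref{pro-key}, and with it Theorem~\ref{thm-2}, is now established. \qed

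\section{Proof of Corollaries \ref{cor-1} and \ref{cor-2}}

If (\ref{e-mom}) holds for some $q>0$, then $\L\{F_n\le(\ga-\e)n\}\le e^{-q\e n+o(n)}$. For small $\e$ this is incompatible with the lower bound in Theorem~\ref{thm-1}(ii). Together with Theorem~\ref{thm-2}, this proves Corollary~\ref{cor-1}.

We turn to Corollary~\ref{cor-2}. If $x,y\in I$ and $|x-y|\le a\be^{-n}$, then $\#W_n(y)\le\N_n(x)$. So $\N_n(y)\le Cn\N_n(x)$ by (\ref{e-NW}). Hence for $0\le q\le q_0$ and any $\be^{-n}$-separated set $\{x_i\}\subset I$,
\begin{equation}\label{e-sum}
\sum_i\N_n(x_i)^{-q}\le Cn^q\be^n\int_I\N_n^{-q}=\be^ne^{-q\ga n+o(n)}.
\end{equation}
In particular, for $\e'<\e$ the set $\{F_n\le(\ga-\e')n\}$ is covered by $\be^ne^{-q_0\e'n+o(n)}$ intervals of length $2\be^{-n}$. This gives the bound on the dimension.

With $r=|I|\be^{-n}$, and with $\N_n=0$ outside $I$, we have
\[
\N_n(x)\le m^n\mu([x-r,x+r])\le\N_n(x-r)+\N_n(x)+\N_n(x+r).
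\]
The first inequality and (\ref{e-sum}) bound the sum defining $\tau(-q)$ from above by $\be^ne^{q(\log m-\ga)n+o(n)}$. By (\ref{e-lln}), the right side is at most $e^{\ga n+o(n)}$ on half of $I$. That half contains the centres of $c\be^n$ disjoint intervals of radius $r$, which gives the matching lower bound. \qed

\begin{re}
For non-Pisot bases, our results concern downward deviations of linear size. We do not determine the typical size of $\log\N_n-\ga n$ for such bases. Nor do we determine the optimal $q_0$, or whether the exponent in (\ref{e-lin}) can be made independent of $\e$.
\end{re}

\begin{thebibliography}{99}

\bibitem{AK} S. Akiyama and V. Komornik, \textit{Discrete spectra and Pisot numbers}, J. Number Theory {\bf 133} (2013), 375--390.

\bibitem{BLW} I. Berkes, W. Liu and W. B. Wu, \textit{Koml\'os--Major--Tusn\'ady approximation under dependence}, Ann. Probab. {\bf 42} (2014), 794--817.

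\bibitem{BDS} S. Bettin, S. Drappeau and L. Spiegelhofer, \textit{Statistical distribution of the Stern sequence}, Comment. Math. Helv. {\bf 94} (2019), 241--271.

\bibitem{CFMZ1} G. Cheng, X. Fang, X. Ma and H. Zhang, \textit{Strict Hausdorff-dimension drop for quartic Salem Bernoulli convolutions}, arXiv:2610.12072.

\bibitem{CFMZ2} G. Cheng, X. Fang, X. Ma and H. Zhang, \textit{Absolute continuity and sharp integrability thresholds for algebraic Bernoulli convolutions outside the Salem case}, arXiv:2612.39357.

\bibitem{Er} P. Erd\H os, \textit{On a lemma of Littlewood and Offord}, Bull. Amer. Math. Soc. {\bf 51} (1945), 898--902.

\bibitem{Fe09} D. J. Feng, \textit{Lyapunov exponents for products of matrices and multifractal analysis. Part II: General matrices}, Israel J. Math. {\bf 170} (2009), 355--394.

\bibitem{Fe16} D. J. Feng, \textit{On the topology of polynomials with bounded integer coefficients}, J. Eur. Math. Soc. {\bf 18} (2016), 181--193.

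\bibitem{FS} D. J. Feng and N. Sidorov, \textit{Growth rate for beta-expansions}, Monatsh. Math. {\bf 162} (2011), 41--60.

\bibitem{Ga} A. Garsia, \textit{Arithmetic properties of Bernoulli convolutions}, Trans. Amer. Math. Soc. {\bf 102} (1962), 409--432.

\bibitem{Go} S. Goldstein, \textit{Maximal coupling}, Z. Wahrsch. Verw. Gebiete {\bf 46} (1979), 193--204.

\bibitem{HHM} K. E. Hare, K. G. Hare and K. R. Matthews, \textit{Local dimensions of measures of finite type}, J. Fractal Geom. {\bf 3} (2016), 331--376.

\bibitem{Ho} M. Hochman, \textit{On self-similar sets with overlaps and inverse theorems for entropy}, Ann. of Math. {\bf 180} (2014), 773--822.

\bibitem{JR} T. Jordan and A. Rapaport, \textit{Dimension of ergodic measures projected onto self-similar sets with overlaps}, Proc. London Math. Soc. {\bf 122} (2021), 191--206.

\bibitem{KV} V. Kaimanovich and A. Vershik, \textit{Random walks on discrete groups: boundary and entropy}, Ann. Probab. {\bf 11} (1983), 457--490.

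\bibitem{KW} Y. Katznelson and B. Weiss, \textit{A simple proof of some ergodic theorems}, Israel J. Math. {\bf 42} (1982), 291--296.

\bibitem{Ke} T. Kempton, \textit{Counting $\beta$-expansions and the absolute continuity of Bernoulli convolutions}, Monatsh. Math. {\bf 171} (2013), 189--203.

\bibitem{KK} S. Kittle and C. Kogler, \textit{The exact overlaps conjecture for self-similar measures on the real line}, arXiv:2610.10511.

\bibitem{Le} F. Ledrappier, \textit{Some properties of absolutely continuous invariant measures on an interval}, Ergodic Theory Dynam. Systems {\bf 1} (1981), 77--93.

\bibitem{OAI} OpenAI, \textit{The entropy-rate dimension formula for self-similar measures on the line}, preprint (2026), github.com/openai/math.

\bibitem{Pa} W. Parry, \textit{On the $\beta$-expansions of real numbers}, Acta Math. Acad. Sci. Hungar. {\bf 11} (1960), 401--416.

\bibitem{Ro} V. A. Rokhlin, \textit{Exact endomorphisms of a Lebesgue space}, Izv. Akad. Nauk SSSR Ser. Mat. {\bf 25} (1961), 499--530.

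\bibitem{Va} P. Varj\'u, \textit{Absolute continuity of Bernoulli convolutions for algebraic parameters}, J. Amer. Math. Soc. {\bf 32} (2019), 351--397.

\end{thebibliography}
\end{document}
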